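\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\VV}{\mathbb V}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\W}{\mathcal W}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\subhead}[1]{\medskip\noindent\textbf{#1.}\ }
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title{Chow Groups of Kuga--Sato Varieties in Intermediate Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
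Murre's conjectures predict that the Chow motive $\W_k$ attached by Scholl to cusp forms of weight $k+2$ has no cycles outside the codimensions $(k+2)/2\le j\le k+1$. We prove a strong converse, for every weight and level: each one of these Chow groups, taken alone, detects all the cohomology of $\W_k$. Thus every graded piece of Murre's filtration that the conjectures allow does occur, for every newform.

A correspondence that is nonzero on the cohomology of $\W_k$ is already nonzero on $\CH^j(\W_k)$ over a field of transcendence degree $2j-k-2$. For $j\le k$ its image is not generated by finitely many families of cycles. These results follow from a theorem on the fibre powers of any non-isotrivial elliptic surface over $\Qb$, which bounds the geometric niveau of a correspondence in terms of its action on a single Chow group. The vanishing predicted in the remaining codimensions is not proved here.
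\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety. According to [Murre, 1993], its Chow motive should split into summands $h^i(X)$, one for each cohomological degree, and the groups $\CH^j(h^{2j-\nu}(X))$ should be the graded pieces of a canonical filtration on $\CH^j(X)$. The conjectures say which of these pieces must vanish. They do not say which of the others occur. The classical tool for that question is the method of [Mumford, 1968] and [Bloch and Srinivas, 1983]. It detects zero-cycles from holomorphic forms, but to say anything about cycles of dimension $a$ it needs hypotheses on the cycles of all smaller dimensions.

The motives $\W_k$ of [Scholl, 1990] are a natural test. They live on the Kuga--Sato varieties of dimension $k+1$, and their cohomology has only the Hodge types $(k+1,0)$ and $(0,k+1)$. It is shown in [Gordon and Murre, 1996] that $\W_1$ can have cycles only in codimension $2$, and $\W_2$ only in codimensions $2$ and $3$. In general the conjectures leave room for $(k+2)/2\le j\le k+1$. At the upper end are the zero-cycles, and at the lower end, for even $k$, are the complex multiplication cycles of [Schoen, 1986]. In between, the classical method says nothing: the group of zero-cycles is already large, and every family of cycles has cohomology class zero.

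Our main result is that a correspondence annihilating any one of these Chow groups annihilates the cohomology of $\W_k$. If $j\le k$, the same conclusion holds as soon as the image of $\CH^j(\W_k)$ is contained in a group generated by finitely many families. Hecke operators and $L$-functions play no part in the proof, which applies to the fibre powers of every non-isotrivial elliptic surface over $\Qb$. In that generality the conclusion is that the image in cohomology comes, by an algebraic correspondence, from cohomology of smaller degree.

The cycles we use are the generalized Heegner cycles of [Bertolini, Darmon and Prasanna, 2013, 2017], regarded as families parametrized by a power of a CM elliptic curve. For modular curves their nontriviality on the product has been proved under various hypotheses in [Burungale, 2014], [Castella and Hsieh, 2018] and [Bertolini et al., 2021]; for the classical CM cycles see also [Besser, 1995] and [Lilienfeldt, 2021]. For many classical newforms those results could replace our section three in proving bare nonvanishing. We need a statement for an arbitrary piece of the cohomology over an arbitrary base curve, and we obtain it from Chebotarev's theorem and canonical lifts. The idea of testing CM cycles by reduction modulo a prime is found in [Schoen, 1993]. The idea of passing from an Abel--Jacobi invariant on a product to a cycle over a function field goes back to Nori and Schoen; see [Green, Griffiths and Paranjape, 2004], [Saito, 2004] and [Kahn, 2021].

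This falls short of a proof of Murre's conjectures for Kuga--Sato varieties. We determine which Chow groups occur within the predicted range, but we do not prove that the groups outside it vanish.

Section one fixes the language and defines the $\ell$-adic invariant that we use. Section two introduces the cycles and computes their invariant. Section three, which contains the main argument, shows that this invariant does not vanish. The consequences for correspondences are drawn in section four, and are specialized to Scholl's motives in section five. The main results are Theorems 3.1, 4.1 and 5.2.

\section*{1. Chow groups and Murre's filtration}

Chow groups have rational coefficients throughout, so extension of the ground field is injective on them. We regard $\Qb$ as a subfield of $\CC$ and fix a prime $\ell$. Cohomology groups of varieties are always geometric.

\subhead{1.1. The conjectures}
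A correspondence of degree $r$ from $X$ to $Y$ is an element of $\CH^{\dim X+r}(X\times Y)$. A Chow--K\"unneth decomposition of $X$ is a decomposition of the diagonal into orthogonal idempotents $\pi_i$ lifting the K\"unneth projectors. Given one, put
\[
h^i(X)=(X,\pi_i),\qquad \Gr^\nu\CH^j(X)=\CH^j(h^{2j-\nu}(X)).
\]
Murre's Conjecture B says that $\CH^j(h^i(X))=0$ unless $j\le i\le 2j$. His Conjecture D says that $\CH^j(h^{2j}(X))$ injects into cohomology.

\subhead{1.2. Two measures of size}
Let $Y$ be smooth and projective over $\CC$.

A subspace of $H^i(Y,\QQ)$ has \emph{niveau $\le n$} if it lies in the image of $H_n(D,\QQ)$ under an algebraic correspondence, for some smooth projective $D$, not necessarily connected; compare [Vial, 2013]. For $n<0$ this means that the subspace is zero. A Hodge substructure of niveau $\le n$ has no component of type $(p,q)$ with $|p-q|>n$.

A subspace of $\CH^c(Y)$ is \emph{finitely parametrized} if it lies in $\Xi_*\CH_0(T)$ for some smooth projective $T$, not necessarily connected, and some $\Xi\in\CH^c(T\times Y)$. Finite-dimensional subspaces are examples, and so are the whole groups $\CH^1(Y)$ and $\CH_0(Y)$.

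\subhead{1.3. A secondary invariant}
For a number field $K$ we use the bounded derived category of $\QQ_\ell$-sheaves on $\Spec K$ [Ekedahl, 1990]. Its heart consists of the continuous representations of $G_K$. We write $\RG(S)$ for the complex computing the cohomology of a smooth $K$-variety $S$. If $Y$ is smooth projective of dimension $e$, the continuous cycle class [Jannsen, 1988] of $z\in\CH^c(S\times Y)$ gives a morphism
\[
z^*:\RG(Y)\longrightarrow \RG(S)(c-e)[2c-2e].
\]
This construction is additive and respects composition of correspondences.

Let $M$ be a representation, $L$ a complex, and $\sigma:M\to L[1]$ a morphism. We write $\sigma^0:M\to H^1(L)$ for the induced map. If $\sigma^0=0$, then $\sigma$ lifts uniquely to $(\tau_{\le0}L)[1]$, and so defines
\[
\sigma^1\in\Ext^1_K(M,H^0(L)).
\]
The class $\sigma^1$ is additive in $\sigma$ and natural in $M$ and $L$. Restriction to a finite extension of $K$ is injective on $\Ext^1$, so we may enlarge $K$ when testing linear relations among such classes.

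\section*{2. Fibre powers and their CM cycles}

We attach a family of cycles to each CM fibre of an elliptic surface, and express its secondary invariant in terms of the base curve.

\subhead{2.1. The varieties}
Let $C$ be a smooth affine geometrically connected curve over a number field $K$. Let $\phi:E\to C$ be an elliptic scheme whose modular invariant $J$ is not constant. Fix $k\ge1$, let $X^\circ$ be the $k$-fold fibre power of $E$, and let $X$ be a smooth projective compactification of $X^\circ$. Put
\[
\VV=\Sym^kR^1\phi_*\QQ_\ell .
\]
The topological monodromy of $\phi$ has finite index in $\SL_2(\ZZ)$. Hence $\VV$ remains geometrically irreducible and nontrivial on every finite cover of $C$, and
\[
\RG(C,\VV)=H^1(C,\VV)[-1].
\]

The group $\{\pm1\}^k\rtimes\mathfrak S_k$ acts on $X^\circ$ over $C$. As in [Scholl, 1990], let $\varepsilon$ be the projector for the character which is the product on $\{\pm1\}^k$ and the sign on $\mathfrak S_k$. By the K\"unneth formula it cuts $\VV[-k]$ out of the direct image of $\QQ_\ell$. We are concerned with the Hodge substructure
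\[
W=\operatorname{im}\bigl(\varepsilon H^{k+1}_c(X^\circ,\QQ)\to H^{k+1}(X,\QQ)\bigr).
\]
By Poincar\'e duality, the orthogonal complement of $W\otimes\QQ_\ell$ is the kernel of
\[
H^{k+1}(X,\QQ_\ell)\longrightarrow\varepsilon H^{k+1}(X^\circ,\QQ_\ell)=H^1(C,\VV).
\]

\subhead{2.2. The cycles}
Fix an integer $a$ with $0\le a\le k/2$, and put
\[
m=k-2a,\qquad j=k+1-a.
\]
Thus cycles of dimension $a$ on $h^{k+1}(X)$ belong to $\Gr^{m+1}\CH^j(X)$.

Let $x\in C(\Qb)$ be a point whose fibre $A=E_x$ has complex multiplication, by the field $L_x$. All endomorphisms of $A$ are defined over $F_x=K(x)L_x$. Choose a nonzero $\alpha\in\End(A)$ of trace zero, and let
\[
B=\{(y\,;\,y,w_1,\alpha w_1,\dots,w_a,\alpha w_a): y\in A^m,\ w_i\in A\}\subset A^m\times A^k .
\]
With $\iota:A^k\to X$ the inclusion of the fibre, define
\[
Z_x=\iota_*\circ\varepsilon\circ[B]\in\CH^j(A^m\times X).
\]
This is a family of $a$-dimensional cycles $Z_x(y)$ on $X$. Its generic member is denoted by $z_x\in\CH^j(X_{\Qb(A^m)})$. If $m\ge1$, negating the first coordinate of $y$ changes the sign of $Z_x$, and therefore $Z_x(0)=0$.

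\subhead{2.3. The extreme component}
Over a field splitting $L_x$, let $e_1,e_2$ be a basis of $H^1(A)$ consisting of eigenvectors of $\alpha$. It gives a monomial basis of $H^m(A^m)$.

For $m\ge1$, the plane spanned by $e_1^{\otimes m}$ and $e_2^{\otimes m}$ is defined over $\QQ$, and so is the projection onto it along the other monomials. We obtain a morphism of Hodge structures
\[
H^m(A^m,\QQ)\longrightarrow P_x,
\]
where $P_x$ is simple, has types $(m,0)$ and $(0,m)$, and has endomorphism field $L_x$.

Call $x$ \emph{split} if $\ell$ splits in $L_x$. In that case we take $e_1,e_2$ in $H^1(A,\QQ_\ell)$, in either order. Let $\chi_x\subset\VV_x$ be the line spanned by $e_1^{m+a}e_2^a$, and let
\[
\kappa_x:\VV_x\longrightarrow\chi_x
\]
be the projection along the other monomials. It is $G_{F_x}$-equivariant. For $m=0$ we have $\chi_x\simeq\QQ_\ell(-a)$.

\begin{claim}{Lemma 2.3.1}
Let $x$ be split. There is a $G_{F_x}$-equivariant map $\kappa'_x:H^m(A^m,\QQ_\ell)(-a)\to\chi_x$ such that $\kappa'_x\circ B^*=\kappa_x$ on $\VV_x$. If $m\ge1$, it factors through the projection to $P_x$.
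\end{claim}

\begin{proof}
On symmetric tensors, $B^*$ contracts the last $a$ pairs of factors by the form $(v,w)\mapsto\int_Av\cup\alpha^*w$. As $\alpha$ has trace zero, this form is symmetric and nondegenerate, and $e_1,e_2$ are isotropic for it. Hence $e_1^{m+a}e_2^a$ is sent to a nonzero multiple of $e_1^{\otimes m}$, and no other monomial contributes to that coefficient. Take for $\kappa'_x$ a suitable multiple of the coefficient of $e_1^{\otimes m}$.
\end{proof}

\subhead{2.4. The extension class}
By adjunction, the identity of $H^1(C,\VV)=\RG(C,\VV)[1]$ defines an extension of lisse sheaves on $C$,
\begin{equation}\tag{2.4.1}
0\longrightarrow\VV\longrightarrow\mathcal E\longrightarrow H^1(C,\VV)\longrightarrow0,
\end{equation}
whose last term is geometrically constant. Let $e_x\in\Ext^1_{F_x}(H^1(C,\VV),\VV_x)$ be the class of its stalk at $x$. By construction, $e_x$ is the restriction morphism $\RG(C,\VV)[1]\to\VV_x[1]$. For a map of representations $\rho:M\to H^1(C,\VV)$ and a split point $x$, put
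\[
c_x(\rho)=\kappa_x\circ e_x\circ\rho\ \in\ \Ext^1_{F_x}(M,\chi_x).
\]

\begin{claim}{Lemma 2.4.2}
Let $\mu:M\to\RG(X)[k+1]$ be a morphism, and let $\rho:M\to H^1(C,\VV)$ be the induced map. Put
\[
\sigma=Z_x^*\circ\mu:M\longrightarrow\RG(A^m)(-a)[m+1].
\]
Then $\sigma^0=0$, and if $x$ is split then $\kappa'_x\circ\sigma^1=c_x(\rho)$.
\end{claim}

\begin{proof}
Restriction from $X$ to the fibre factors through $X^\circ$, where $\varepsilon$ acts. So $\sigma$ is the composite
\[
M\xrightarrow{\ \rho\ }\RG(C,\VV)[1]\xrightarrow{\ e_x\ }\VV_x[1]\xrightarrow{\ B^*\ }\RG(A^m)(-a)[m+1].
\]
Both assertions follow from the naturality in 1.3 and from Lemma 2.3.1.
\end{proof}

\section*{3. The extension does not split at CM points}

This section contains the arithmetic part of the proof. Hilbert's irreducibility theorem gives many points where (2.4.1) is far from split, but it does not give CM points. We construct those by lifting points from finite fields.

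\begin{claim}{Theorem 3.1}
Let $M$ be a representation of $G_K$ which is unramified and pure of weight $k+1$ at almost all places. Let $\rho:M\to H^1(C,\VV)$ be a nonzero equivariant map.
\begin{enumerate}
\item Suppose $m\ge1$. For every finite set $\Sigma$ of imaginary quadratic fields, there is a split CM point $x$ with $L_x\notin\Sigma$ and $c_x(\rho)\ne0$.
\item Suppose $m=0$. For every finite-dimensional subspace $\mathcal N\subset\Ext^1_K(M,\QQ_\ell(-a))$, there is a split CM point $x$ such that $c_x(\rho)$ is not the restriction of a class in $\mathcal N$.
\end{enumerate}
\end{claim}

\subhead{3.2. Organization of the proof}
We first find a geometric monodromy element $u$ which acts trivially on $\VV$ and $M$ but not on the extension. We then approximate $u$ by Frobenius elements and lift these to CM points $x_n$. If the theorem fails, the extension has a splitting at every $x_n$, modulo $\mathcal N$ in case (2). Auxiliary inert primes show that these splittings stay bounded, and passing to the limit contradicts the choice of $u$.

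\subhead{3.3. The monodromy group}
Pull (2.4.1) back along $\rho$. Spread $C$, $E$ and the extension out over a scheme $\mathcal C$ which is smooth over a ring of $S$-integers of $K$. This is possible because, after removing finitely many primes, the direct image of $\VV$ is lisse and commutes with base change. After shrinking $\mathcal C$ we may assume that $J:\mathcal C\to\mathbb A^1_\ZZ$ is \'etale.

Let $H$ be the fibre of $R^1\phi_*\QQ_\ell$ at a base point, and let $V=\Sym^kH$. The fundamental group of $\mathcal C$ acts on the extension by matrices
\[
g\longmapsto\begin{pmatrix}g_V&b(g)\\0&g_M\end{pmatrix},\qquad b(g)\in\Hom(M,V).
\]
All entries are bounded, since the group is compact.

In case (2), let $\chi$ be the character of $\QQ_\ell(-a)$. Let $\mathcal F$ be the space of continuous functions $f:G_K\to M^\vee$ for which
\[
g\longmapsto\begin{pmatrix}\chi(g)&f(g)\\0&g_M\end{pmatrix}
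\]
is a representation with class in $\mathcal N$. This space is finite-dimensional. These representations are unramified at every place $v\nmid\ell$ where $M$ is unramified and pure. Indeed, on inertia $f$ gives a Frobenius-equivariant map from $\ZZ_\ell(1)$, of weight $-2$, to $M^\vee(-a)$, of weight $-1$. Let $\mathcal G$ be the compact $\ell$-adic Lie quotient of $G_K$ cut out by these representations. In case (1), put $\mathcal G=1$.

Let $G$ be the image of $\pi_1(\mathcal C)$ in $\GL(H)\times\GL(V\oplus M)\times\mathcal G$. Choose an open subgroup $\Pi\subset\pi_1(C_{\Qb})$ whose image $G'$ in $G$ is pro-$\ell$ and acts trivially modulo $\ell^2$ on the integral lattice of $H$. The group $G'$ acts trivially on $M$ and has trivial image in $\mathcal G$.

Fix a basis $e_1,e_2$ of the lattice of $H$, and let $\kappa:V\to\QQ_\ell$ be the coefficient of $e_1^{m+a}e_2^a$.

\begin{claim}{Lemma 3.3.1}
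There is $u\in G'$ which acts trivially on $H$ and satisfies $\kappa\, b(u)\ne0$.
\end{claim}

\begin{proof}
Suppose first that $b$ vanishes on the kernel of $G'\to\SL(H)$. Then it is a cocycle on an open subgroup of $\SL_2(\ZZ_\ell)$. Such a cocycle is a coboundary, by [Lazard, 1965] and the vanishing of $H^1(\mathfrak{sl}_2,V)$. So the extension splits on a finite cover of $C_{\Qb}$, and hence on $C_{\Qb}$. But its geometric class is $\rho\neq0$.

Thus $b(u_0)\ne0$ for some $u_0$ in the kernel. For $g\in G'$ we have $b(gu_0g^{-1})=g_Vb(u_0)$. The functionals $\kappa g_V$ span $V^\vee$, because $V$ is irreducible. So some conjugate of $u_0$ has the required property.
\end{proof}

\subhead{3.4. The auxiliary primes}
The image of $\Pi$ in $\SL_2(\widehat\ZZ)$ is open. So there is $\lambda_0>\max(3,\ell)$ such that $\Pi$ maps onto $\prod_{\lambda\in\Lambda}\SL_2(\FF_\lambda)$ for every finite set $\Lambda$ of primes $\ge\lambda_0$. This product is perfect and $G'$ is pro-$\ell$. By Goursat's lemma,
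\begin{equation}\tag{3.4.1}
\Pi\longrightarrow G'\times\prod_{\lambda\in\Lambda}\SL_2(\FF_\lambda)\quad\text{is surjective.}
\end{equation}
Increase $\lambda_0$ so that $M$ is unramified and pure above every $\lambda\ge\lambda_0$. Put $d=[K(C):\QQ(J)]$ and $h=(2d)!$.

In case (1), let $\Lambda$ consist of one prime $\lambda\ge\lambda_0$ that splits in every field of $\Sigma$.

In case (2), a function $f\in\mathcal F$ that vanishes on an open subgroup is zero. For its class then vanishes, so $f$ is the coboundary of a vector. That vector is fixed by an open subgroup, and is therefore zero by weights. Now the $h$-th powers in $\mathcal G$ contain an open subgroup, and Frobenius elements are dense. So we can choose Frobenius elements $\sigma_1,\dots,\sigma_s\in\mathcal G$, at places of residue characteristic $\ge\lambda_0$, such that
\begin{equation}\tag{3.4.2}
f\longmapsto\bigl(f(\sigma_1^h),\dots,f(\sigma_s^h)\bigr)\quad\text{is injective on }\mathcal F .
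\end{equation}
Let $\Lambda$ be the set of these residue characteristics.

\begin{claim}{Proposition 3.5}
There are split CM points $x_n$, identifications $H^1(E_{x_n},\QQ_\ell)\simeq H$ by paths in $C$, and elements $g_n\in G_{F_{x_n}}$ such that:
\begin{enumerate}
\item the images of $g_n$ in $G$ converge to $u$;
\item suitable CM eigenvectors $e_{1,n},e_{2,n}$ converge to $e_1,e_2$;
\item every $\lambda\in\Lambda$ is inert in $L_{x_n}$, and every place of $F_{x_n}$ above $\lambda$ has residue degree at most $2d$ over $\FF_\lambda$.
\end{enumerate}
\end{claim}

\begin{proof}
\emph{Step one.} Choose $\gamma\in G'$ acting on $H$ as $\operatorname{diag}(t,t^{-1})$ with $t\neq1$. The elements $\gamma^{\ell^n}u$ converge to $u$. Each acts on $H$ with distinct eigenvalues and with eigenvectors $e_1,e_2$.

Remove from $\mathcal C$ the fibres above $\Lambda$. By (3.4.1) and Chebotarev's theorem for schemes of finite type over $\ZZ$ [Serre, 1965], there is a closed point $s_n\in\mathcal C$ with a Frobenius element whose image in $G$ is as close as we wish to $\gamma^{\ell^n}u$, and whose characteristic polynomial on the $\lambda$-torsion of $E$ is irreducible for all $\lambda\in\Lambda$.

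Take the approximations close enough that these images converge to $u$, that their eigenvalues on $H$ are distinct elements of $1+\ell^2\ZZ_\ell$, and that their eigenvectors $e_{1,n},e_{2,n}$ converge to $e_1,e_2$. The ratio of the two eigenvalues is then not a root of unity, so $E_{s_n}$ is ordinary.

\emph{Step two.} Let $R$ be the ring of Witt vectors of the residue field of $s_n$, and let $p$ be its residue characteristic. The canonical lift of $E_{s_n}$ is an elliptic curve over $R$ with the same endomorphism ring $\mathcal O$ [Messing, 1972]. Since $J$ is \'etale, $s_n$ lifts to a point of $\mathcal C(R)$ whose invariant is that of the canonical lift. Its generic point is a CM point $x_n$ of $C$, with geometric endomorphism ring $\mathcal O$.

The prime $p$ splits in $L_{x_n}$, so $F_{x_n}$ embeds in $R[1/p]$. For a suitable path, some $g_n\in G_{F_{x_n}}$ therefore maps to the chosen Frobenius element. The action of $\mathcal O$ commutes with $g_n$, so it preserves the lines spanned by $e_{1,n}$ and $e_{2,n}$. Hence $x_n$ is split, and (1) and (2) hold.

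\emph{Step three.} The ring $\mathcal O$ contains the Frobenius endomorphism of $E_{s_n}$, whose characteristic polynomial is irreducible modulo each $\lambda\in\Lambda$. So $\lambda$ is inert in $L_{x_n}$ and prime to the conductor of $\mathcal O$. The principal prime $(\lambda)$ then splits completely in the ring class field $L_{x_n}(J(x_n))$ [Cox, 1989, \S\S9, 11]. As $F_{x_n}$ has degree at most $d$ over this field, (3) follows.
\end{proof}

\subhead{3.6. Proof of Theorem 3.1}
Let $\kappa_n:V\to\QQ_\ell$ be the coefficient of $e_{1,n}^{m+a}e_{2,n}^a$, and let $\chi_n$ be the character of $G_{F_{x_n}}$ on that monomial. Then $\kappa_n\to\kappa$, and $c_{x_n}(\rho)$ is the class of the representation
\[
g\longmapsto\begin{pmatrix}\chi_n(g)&\kappa_nb(g)\\0&g_M\end{pmatrix}.
\]
By Lemma 3.3.1 and Proposition 3.5,
\begin{equation}\tag{3.6.1}
\kappa_nb(g_n)\longrightarrow\kappa\, b(u)\ne0 .
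\end{equation}

\emph{Case $m\ge1$.} The prime $\lambda$ is inert in $L_{x_n}$, so $L_{x_n}\notin\Sigma$. Suppose that $c_{x_n}(\rho)=0$ for all $n$. Then there are $v_n\in M^\vee$ with
\[
\kappa_nb(g)=v_n\circ(\chi_n(g)-g_M)\qquad(g\in G_{F_{x_n}}).
\]

Let $\tau_n\in G_{F_{x_n}}$ lift the geometric Frobenius at a place above $\lambda$. The residue field of that place has order $q_n\le\lambda^{2d}$. A CM elliptic curve has potentially good reduction. Hence the characteristic polynomial of $\tau_n$ on $H$ has integer coefficients and roots of absolute value $q_n^{1/2}$ [Serre and Tate, 1968, Thm.~3]. So $\chi_n(\tau_n)$ takes only finitely many values as $n$ varies, and it is an algebraic number of absolute value $q_n^{k/2}$.

On $M$, the element $\tau_n$ acts as a bounded power of Frobenius at one of the finitely many places of $K$ above $\lambda$. Its eigenvalues there have absolute value $q_n^{(k+1)/2}$. It follows that
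\[
\det\bigl(\chi_n(\tau_n)-(\tau_n)_M\bigr)
\]
ranges over a finite set of nonzero numbers. By Cramer's rule the $v_n$ are bounded.

Since $\chi_n(g_n)\to1$ and $(g_n)_M\to1$, we obtain $\kappa_nb(g_n)\to0$. This contradicts (3.6.1).

\emph{Case $m=0$.} Suppose that every $c_{x_n}(\rho)$ is restricted from $\mathcal N$. Then $\kappa_nb$ agrees on $G_{F_{x_n}}$ with some $f_n\in\mathcal F$. By Proposition 3.5(3), the image of $G_{F_{x_n}}$ in $\mathcal G$ contains $\sigma_1^h,\dots,\sigma_s^h$. The values $f_n(\sigma_i^h)$ are therefore values of $\kappa_nb$, and are bounded. By (3.4.2) the $f_n$ are bounded in $\mathcal F$.

All functions in $\mathcal F$ vanish at $1$, and $g_n\to1$ in $\mathcal G$. Hence $\kappa_nb(g_n)=f_n(g_n)\to0$, again contradicting (3.6.1). \qed

\section*{4. Correspondences that are small on one Chow group}

We now apply the spreading argument of [Bloch and Srinivas, 1983] to the families $Z_x$ in place of the diagonal. The notation is that of section two. Let $\mathcal Z_a\subset\CH^j(X_\CC)$ be the span of the cycles $Z_x(y)$, for all CM points $x$ and all $y\in E_x^m(\CC)$.

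\begin{claim}{Theorem 4.1}
Let $Y$ be a smooth projective variety over $\Qb$, and let $\Phi$ be a correspondence from $X_{\Qb}$ to $Y$. Let $0\le a\le k/2$ and $m=k-2a$.
\begin{enumerate}
\item If $\Phi_*z_x=0$ for every CM point $x$, then $\Phi_*W$ has niveau $\le m-1$. The hypothesis holds if $\Phi_*\mathcal Z_a=0$. For $m\ge1$ it holds as soon as $\Phi_*\mathcal Z_a$ has countable dimension.
\item If $\Phi_*\mathcal Z_a$ is finitely parametrized, then $\Phi_*W$ has niveau $\le m+1$.
\end{enumerate}
\end{claim}

\begin{proof}
We may assume $Y$ connected. Let $r$ be the degree of $\Phi$.

\emph{Step one: the hypotheses of (1).} If $y\in A^m(\CC)$ is generic over $\Qb$, then $\Phi_*Z_x(y)$ is the base change of $\Phi_*z_x$. So $\Phi_*\mathcal Z_a=0$ implies $\Phi_*z_x=0$.

Suppose $m\ge1$ and $\Phi_*z_x\neq0$. Choose uncountably many points $y_i\in A^m(\CC)$ which are generic and algebraically independent over $\Qb$. Consider a finite relation $\sum b_i\Phi_*Z_x(y_i)=0$. Specializing all but one of the points to $0$, and using $Z_x(0)=0$, gives $b_i\Phi_*z_x=0$. So these cycles are linearly independent, and $\Phi_*\mathcal Z_a$ has uncountable dimension.

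\emph{Step two: spreading out.} In case (2), let $\Phi_*\mathcal Z_a\subset\Xi_*\CH_0(T)$. The pair $(T,\Xi)$ comes from a smooth projective family over a smooth $\Qb$-variety $S$. Apply the hypothesis to a point of $A^m$ which is generic over $\Qb(S)$. By specialization and transfer, $\Phi_*z_x$ is the image under $\Xi$ of a zero-cycle defined over $\Qb(S\times A^m)$. Now specialize at a point of $S(\Qb)$ chosen independently of $x$. We may thus assume that $T$ and $\Xi$ are defined over $\Qb$, and that
\[
\Phi_*z_x\in\Xi_*\CH_0(T_{\Qb(A^m)})\qquad\text{for every CM point }x.
\]
In case (1) the same holds with $T$ empty.

The localization sequence now gives, for each $x$, an identity
\begin{equation}\tag{4.1.1}
\Phi\circ Z_x=\Xi\circ\Psi_x+(i_x\times\mathrm{id})_*\Theta_x\qquad\text{in }\CH^{j+r}(A^m\times Y).
\end{equation}
Here $\Psi_x$ is a family of zero-cycles on $T$ parametrized by $A^m$, the map $i_x:D_x\to A^m$ is the resolution of a divisor, and $\Theta_x\in\CH^{j+r-1}(D_x\times Y)$. If $m=0$, then $D_x$ is empty.

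\emph{Step three: the secondary invariants.} Put $e=\dim Y-k-1-r$ and
\[
M'=H^{k+1+2e}(Y,\QQ_\ell)(e).
\]
This representation is pure of weight $k+1$. Up to a Tate twist, it is dual to the cohomology group containing $\Phi_*W$. Enlarge $K$ so that $Y$, $\Phi$, $\Xi$ and the components of $T$ are defined over $K$, and so that the Zariski closure of the image of $G_K$ in $\GL(M')$ is connected. Then every subspace of $M'$ stable under an open subgroup is stable under $G_K$.

By hard Lefschetz, $\RG(Y)$ is the sum of its shifted cohomology groups [Deligne, 1994]. Fix such a splitting. Our cycles then define morphisms
\begin{align*}
\mu&:M'\longrightarrow\RG(X)[k+1]&&\text{from }\Phi,\\
\xi&:M'\longrightarrow\RG(T)(-a)[m+1]&&\text{from }\Xi,\\
\theta_x&:M'\longrightarrow\RG(D_x)(-a-1)[m-1]&&\text{from }\Theta_x,
\end{align*}
the last over a finite extension of $K$. Let
\[
M=\ker\xi^0\cap\bigcap_x\ker\theta_x^0\ \subset\ M'.
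\]
This subspace is $G_K$-stable. Let $\rho:M\to H^1(C,\VV)$ be induced by $\mu$. On $M$ we have secondary invariants
\[
\xi^1\in\Ext^1(M,H^m(T)(-a)),\qquad\theta_x^1\in\Ext^1(M,H^{m-2}(D_x)(-a-1)).
\]
For every split $x$, the identity (4.1.1) and Lemma 2.4.2 give
\begin{equation}\tag{4.1.2}
c_x(\rho)=\kappa'_x\circ\Psi_x^*\circ\xi^1+\kappa'_x\circ i_{x*}\circ\theta_x^1
\end{equation}
over a finite extension of $F_x$.

\emph{Step four: $\rho=0$.} Suppose $m\ge1$. The Hodge structure $i_{x*}H^{m-2}(D_x,\QQ)$ has no component of type $(m,0)$, so it maps to zero in $P_x$. The polarizable Hodge structure $H^m(T,\QQ)$ has finitely many simple factors, so it has no nonzero map to $P_x$ when $L_x$ lies outside some finite set $\Sigma$. By Lemma 2.3.1 and (4.1.2), $c_x(\rho)=0$ for every split $x$ with $L_x\notin\Sigma$. Theorem 3.1(1) gives $\rho=0$.

Suppose $m=0$. The second term of (4.1.2) is absent. The first lies in the span $\mathcal N$ of the finitely many components of $\xi^1\in\Ext^1_K(M,H^0(T)(-a))$, and $\mathcal N$ does not depend on $x$. Theorem 3.1(2) gives $\rho=0$.

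\emph{Conclusion.} By 2.1, the vanishing of $\rho$ says that $M$ is orthogonal to $\Phi_*W$. Finitely many points $x_1,\dots,x_n$ suffice in the definition of $M$. Taking orthogonal complements, we get
\[
\Phi_*W\ \subset\ \Xi_*H_{m+1}(T)+\sum_{i=1}^n\Theta_{x_i*}H_{m-1}(D_{x_i}).
\]
This holds with $\QQ_\ell$-coefficients, and hence with $\QQ$-coefficients. In case (1), $T$ is empty and the assertion follows. In case (2), replace each $D_{x_i}$ by $D_{x_i}\times\mathbb P^1$.
\end{proof}

\begin{claim}{Corollary 4.2}
Suppose that $X_{\Qb}$ has a Chow--K\"unneth decomposition, and let $\nu=2j-k-1$ satisfy $1\le\nu\le k+1$. If $\Phi_*W$ has a nonzero Hodge component of type $(p,q)$ with $|p-q|\ge\nu$, then $\Phi$ is nonzero on $\Gr^\nu\CH^j(X_\CC)$.
\end{claim}

\begin{proof}
Apply Theorem 4.1(1) to $\Phi\circ\pi_{k+1}$, with $m=\nu-1$.
\end{proof}

\section*{5. The Chow groups of Scholl's motives}

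Over a modular curve the Hodge structure $W$ has only the two extreme types. The bounds on niveau in Theorem 4.1 then force vanishing.

\subhead{5.1. Notation}
Let $N\ge3$ and $k\ge1$. Let $X$ be Deligne's desingularization of the $k$-fold fibre power of the universal generalized elliptic curve with full level-$N$ structure, taken over $\Qb$. The group of 2.1 acts on $X$, and Scholl's motive is $\W_k=(X,\varepsilon)$.

By [Scholl, 1990, Thm.~1.2.1], the cohomology of $\W_k$ is concentrated in degree $k+1$, where it is isomorphic to the image of $H^1_c(C,\VV)\to H^1(C,\VV)$. This map factors through $\varepsilon H^{k+1}(X)$, so a comparison of dimensions identifies the cohomology of $\W_k$ with $W$. Its Hodge types are $(k+1,0)$ and $(0,k+1)$, given by the cusp forms of weight $k+2$ and their conjugates [Zucker, 1979].

Conjectures B and D therefore predict that $\CH^j(\W_k)=0$ for $j\le(k+1)/2$. For $j>k+1$ the group vanishes for reasons of dimension.

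\begin{claim}{Theorem 5.2}
Let $\Phi$ be a correspondence over $\Qb$ from $\W_k$ to a smooth projective variety, and suppose that $\Phi$ is nonzero on cohomology. Let $j$ be an integer with $(k+2)/2\le j\le k+1$, and put $m=2j-k-2$.
\begin{enumerate}
\item $\Phi_*\CH^j(\W_{k,\Omega})\ne0$ for every algebraically closed field $\Omega$ of transcendence degree at least $m$ over $\Qb$.
\item $\Phi_*\CH^j(\W_{k,\CC})$ has infinite dimension, and uncountable dimension if $m\ge1$.
\item If $j\le k$, then $\Phi_*\CH^j(\W_{k,\CC})$ is not finitely parametrized.
\end{enumerate}
\end{claim}

\begin{proof}
Restrict to a connected component of the modular curve over which $\Phi_*W\ne0$. Since $\Phi$ induces a morphism of Hodge structures, $\Phi_*W$ has a component with $|p-q|=k+1$. So it does not have niveau $\le n$ for any $n\le k$. The cycles $Z_x(y)$ are fixed by $\varepsilon$, so they lie in $\CH^j(\W_k)$.

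By Theorem 4.1(1), $\Phi_*z_x\ne0$ for some $x$. The field $\Qb(A^m)$ embeds in $\Omega$, which proves (1). The same part of Theorem 4.1 proves (2) for $m\ge1$.

If $j\le k$, then $m+1\le k-1$, and Theorem 4.1(2) proves (3). Finally, $m=0$ forces $j\le k$, so (3) implies the remaining case of (2).
\end{proof}

\begin{claim}{Corollary 5.3}
Let $f$ be a newform of weight $k+2\ge3$ and of any level and character, and let $N\ge3$ be a multiple of its level. Let $\Phi_f$ be any rational combination of Hecke correspondences on $\W_k$ which induces on cohomology the projector belonging to the Galois orbit of $f$. Then all the conclusions of Theorem 5.2 hold for $\Phi_f$, in every codimension $(k+2)/2\le j\le k+1$.
\end{claim}

\begin{proof}
The projector is nonzero by the Eichler--Shimura isomorphism. Theorem 5.2 does not require $\Phi_f$ to be idempotent modulo rational equivalence.
\end{proof}

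\subhead{5.4. Remarks}
(a) The restriction $j\le k$ in Theorem 5.2(3) is necessary, since the points of $X$ parametrize $\CH^{k+1}(\W_k)$.

(b) Let $(k+2)/2\le j\le k$. The class of a family of cycles in $\CH^j(\W_k)$, over a smooth projective base $T$, is a morphism of Hodge structures from $H_{m+1}(T)$ to a Tate twist of $W$. It vanishes because $m+1<k+1$. So Mumford's method detects none of these cycles.

(c) Our argument does not prove that $\CH^j(\W_k)=0$ for $2\le j\le(k+1)/2$. Nor does it prove that the Abel--Jacobi map is injective on $\CH^2(\W_2)$, as conjectured in [Gordon and Murre, 1996, 6.5.5--6.5.6]. Granting Conjectures B and D, Theorem 5.2 gives the complete list of the nonzero Chow groups of $\W_{k,\CC}$.

\section*{References}
{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Bertolini, M., Darmon, H. and Prasanna, K., \emph{Generalized Heegner cycles and $p$-adic Rankin $L$-series}, Duke Math. J. \textbf{162} (2013), 1033--1148.

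Bertolini, M., Darmon, H. and Prasanna, K., \emph{$p$-adic $L$-functions and the coniveau filtration on Chow groups}, J. reine angew. Math. \textbf{731} (2017), 21--86.

Bertolini, M., Darmon, H., Lilienfeldt, D. and Prasanna, K., \emph{Generalised Heegner cycles and the complex Abel--Jacobi map}, Math. Z. \textbf{298} (2021), 385--418.

Besser, A., \emph{CM cycles over Shimura curves}, J. Algebraic Geom. \textbf{4} (1995), 659--691.

Bloch, S. and Srinivas, V., \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

Burungale, A., \emph{On the non-triviality of the $p$-adic Abel--Jacobi image of generalised Heegner cycles modulo $p$, I: modular curves}, arXiv:1410.0300 (2014).

Castella, F. and Hsieh, M.-L., \emph{Heegner cycles and $p$-adic $L$-functions}, Math. Ann. \textbf{370} (2018), 567--628.

Cox, D., \emph{Primes of the Form $x^2+ny^2$}, Wiley, 1989.

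Deligne, P., \emph{D\'ecompositions dans la cat\'egorie d\'eriv\'ee}, Motives, Proc. Sympos. Pure Math. 55, part 1, Amer. Math. Soc., 1994, 115--128.

Ekedahl, T., \emph{On the adic formalism}, The Grothendieck Festschrift II, Birkh\"auser, 1990, 197--218.

Gordon, B.B. and Murre, J.P., \emph{Chow motives of elliptic modular surfaces and threefolds}, arXiv preprint (1996).

Green, M., Griffiths, P. and Paranjape, K., \emph{Cycles over fields of transcendence degree 1}, Michigan Math. J. \textbf{52} (2004), 181--187.

Jannsen, U., \emph{Continuous \'etale cohomology}, Math. Ann. \textbf{280} (1988), 207--245.

Kahn, B., \emph{Albanese kernels and Griffiths groups}, with an appendix by Y. Andr\'e, Tunisian J. Math. \textbf{3} (2021), no.~3.

Lazard, M., \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965).

Lilienfeldt, D., \emph{Heegner cycles in Griffiths groups of Kuga--Sato varieties}, arXiv:2107.06731 (2021).

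Messing, W., \emph{The Crystals Associated to Barsotti--Tate Groups}, Lecture Notes in Math. 264, Springer, 1972.

Mumford, D., \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1968), 195--204.

Murre, J.P., \emph{On a conjectural filtration on the Chow groups of an algebraic variety, I, II}, Indag. Math. (N.S.) \textbf{4} (1993).

Saito, M., \emph{Filtrations on Chow groups and transcendence degree}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004).

Schoen, C., \emph{Complex multiplication cycles on elliptic modular threefolds}, Duke Math. J. \textbf{53} (1986), 771--794.

Schoen, C., \emph{Complex multiplication cycles and a conjecture of Beilinson and Bloch}, Trans. Amer. Math. Soc. \textbf{339} (1993), 87--115.

Scholl, A.J., \emph{Motives for modular forms}, Invent. Math. \textbf{100} (1990), 419--430.

Serre, J.-P., \emph{Zeta and $L$ functions}, Arithmetical Algebraic Geometry, Harper and Row, 1965, 82--92.

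Serre, J.-P. and Tate, J., \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

Vial, C., \emph{Niveau and coniveau filtrations on cohomology groups and Chow groups}, Proc. London Math. Soc. \textbf{106} (2013), 410--444.

Zucker, S., \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. \textbf{109} (1979), 415--476.
\par}

\end{document}
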